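# Path tracking by active constraints: the sharp hypothesis, the optimal time, and a larger inclusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bressan and Wang attached a cone-valued differential inclusion to a Lagrangian system controlled by moving constraints. Their main theorem states that, if the cone is continuous, every solution of the inclusion can be tracked from rest. We show that this statement fails, even for a real-analytic kinetic energy, and we find its sharp form: it holds for cones with modulus of continuity ω exactly when ω satisfies Osgood's condition. Our tracking theorem needs only a one-sided condition along the curve, so it also covers discontinuous cones. For definite systems we prove that accuracy ε can be reached in time exp(C/ε), that this is optimal, and that leaving the inclusion costs at least exp(c/ε²). Finally, we prove tracking for a strictly larger inclusion, and give a necessary and sufficient condition in a nondegenerate case.

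## 1. Setting and previous results

Let $x=(q,u)$ range over an open set $\Omega\subset\mathbb R^n\times\mathbb R^m$. We study the system of [1],

$$\dot q=A(x)p+K(x)v,\qquad \dot u=v,\qquad \dot p=Q(x;p,v),\tag{1}$$

$$Q(x;p,v)=B(x)[p,p]+J(x)[p,v]+D(x)[v,v].$$

Here $A,K$ are matrices and $B,J,D$ are $\mathbb R^n$-valued bilinear maps, all locally Lipschitz in $x$. A *trajectory* is a solution with bounded measurable control $v$. In the *mechanical case* the kinetic energy is given by a metric

$$G=(dq-K\,du)^TA^{-1}(dq-K\,du)+du^TE\,du,$$

and $Q=\partial_q\big(-\tfrac12p^TAp-p^TKv+\tfrac12v^TEv\big)$.

Write $\mathbf Ap=(Ap,0)$ and $\mathbf Kv=(Kv,v)$, so that $\dot x=\mathbf Ap+\mathbf Kv$. Put $\theta=dq-K\,du$ and $\mathcal H=\ker\theta=\mathbf K\mathbb R^m$. Let $\mathbb S_+$ be the cone of positive semidefinite $m\times m$ matrices, with the Frobenius norm, and put $D[W]=\sum W_{ij}D[e_i,e_j]$. The Bressan–Wang inclusion, for absolutely continuous curves, is

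$$\gamma:=q'-K(x)u'\in\Gamma(x):=\overline{A(x)D(x)[\mathbb S_+]}\quad\text{a.e.}\tag{2}$$

**Definition.** A trajectory on $[0,T]$ *ε-tracks* a continuous curve $x^*:[0,1]\to\Omega$ if $x(0)=x^*(0)$, $p(0)=0$, and

$$|x(t)-x^*(\psi(t))|<\varepsilon,\qquad |p(t)|<\varepsilon\qquad(0\le t\le T)$$

for some increasing homeomorphism $\psi:[0,T]\to[0,1]$. Let $T_\varepsilon=T_\varepsilon(x^*)$ be the infimum of such $T$. The curve is *trackable* if $T_\varepsilon<\infty$ for all $\varepsilon>0$. Its *tails* are its restrictions to the intervals $[s,1]$, $s<1$.

We record three elementary facts.

**(F1)** Trajectories depend continuously on the initial state and on $v\in L^2$. We may therefore take $v$ smooth and $\psi$ a diffeomorphism, and the inequalities persist for small $p(0)$. So trackability is exactly the conclusion of [1, Theorem 1].

**(F2)** System (1) is invariant under $(x,p,v)(t)\mapsto(x,\mu p,\mu v)(\mu t)$ for $\mu>0$. Hence the momentum bound can always be met by slowing down. Moreover $T_\varepsilon=\varepsilon^{-1}\inf\,(T\max|p|)$, where the infimum is over trajectories from $(x^*(0),0)$ that satisfy the position bound.

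**(F3)** Add to $\dot p$ any force bounded by $M(1+|p|+|v|)$, and allow any $|p(0)|\le M$. If we use the control $\mu v(\mu t)$ and undo the scaling, both perturbations become $O(1/\mu)$. So for large $\mu$ the position bound persists, with a single control for all such forces and initial momenta.

**Previous results.** Bressan and Wang [1] assume hypothesis (H): the coefficients and the derivatives of $K$ are locally Lipschitz, and $\Gamma(x)\cap\{|\xi|\le1\}$ is Hausdorff continuous. Their Theorem 1 states that every solution of (2) is then trackable. Their Theorem 2 states that the endpoint can be reached exactly if it is *normally reachable*, meaning that it belongs to a continuous $(n+m)$-parameter family of solutions whose endpoint map has invertible Jacobian. For smooth data their estimates give an error $O((\log T)^{-1/2})$, which corresponds to a time $\exp(C/\varepsilon^2)$.

Barbero-Liñán and Sigalotti [2, 3] study tracking with a prescribed time parametrization, using increasing cones $\mathscr K_l$ of vector fields. They track:

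- smooth curves whose covariant acceleration is a nonnegative combination of fields of $\mathscr K_l$, from the matching initial velocity;
- all curves, if $\mathscr K_l$ fills the tangent space;
- curves tangent to $\operatorname{Lie}(\mathscr K_{l-1})$, if $\mathscr K_{l-1}$ and $\mathscr K_l$ are linear spaces and constant rank conditions hold.

Relaxation of (1) in phase space is due to Bressan and Rampazzo [4]. Definite vector-valued quadratic forms are a known obstruction to local controllability [5]. To my knowledge, no correction of [1], lower bound for $T_\varepsilon$, or converse to [1] has appeared.

## 2. New results

Below, $c$ and $C$ denote positive constants independent of $\varepsilon$.

### The sharp hypothesis

A *modulus* is a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. It is *Osgood* if $\int_0^1d\rho/\omega(\rho)=\infty$. We say that $\Gamma$ *has modulus* $\omega$ if, on compact sets, the Hausdorff distance between the unit balls of $\Gamma(x)$ and $\Gamma(y)$ is at most $C\omega(|x-y|)$.

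**Theorem 1.** *Let $x^*=(q^*,u^*)$ solve (2). Suppose there are $r>0$, $0\le k\in L^1$ and an Osgood modulus $\omega$ such that*

$$\operatorname{dist}\big(\gamma(s),\Gamma(q^*(s)+h,u^*(s))\big)\le k(s)\,\omega(|h|)\quad\text{for a.e. }s\text{ and all }|h|\le r.\tag{O}$$

*(a) Then $x^*$ is trackable.*

*(b) Suppose also that $x^*=x^0$ lies in a family of solutions $x^z$, with $z$ near $0\in\mathbb R^{n+m}$ and a common initial point. Assume that they satisfy (O) with the same $r,\omega$, and that $z\mapsto(x^z,k^z)\in W^{1,1}\times L^1$ is continuous. If $0$ is an isolated zero of $z\mapsto x^z(1)-x^*(1)$ with nonzero Brouwer degree, then one can also require $x(T)=x^*(1)$.*

No differentiability of $K$ is assumed. Condition (O) holds, with $k=C|\gamma|$, if $\Gamma$ has an Osgood modulus. It also holds, with $k=C|W|$ and $\omega(\rho)=\rho$, if $\gamma=AD[W]$ for an integrable $W(s)\in\mathbb S_+$. In the second case $\Gamma$ may be discontinuous.

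**Theorem 2.** *(a) There is a real-analytic mechanical system satisfying (H) for which Theorems 1 and 2 of [1] both fail.*

*(b) For every non-Osgood modulus $\omega$ there is a system (1) satisfying (H), whose cone has modulus $\omega$, and for which some straight-line solution of (2) is not trackable.*

Thus the Bressan–Wang statement is true for the class of cones with modulus $\omega$ if and only if $\omega$ is Osgood. This parallels the relaxation theory of first-order inclusions, where continuity is insufficient (Pliś [6]) and a Kamke condition suffices (Pianigiani [7]).

### The optimal time

Call the system *definite* at $x$ if $A(x)$ is invertible and some $\ell\in\mathbb R^n$ satisfies $\ell\cdot A(x)D(x)[v,v]>0$ for all $v\ne0$. For a mechanical system with $m=1$, this just says $D(x)\neq0$.

**Theorem 3.** *Let $x^*$ be a nonconstant Lipschitz curve, let $\gamma=\theta(x^{*\prime})$, and let $\varepsilon$ be small.*

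*(a) If $\gamma=AD[W]$ with $W(s)\in\mathbb S_+$ bounded and measurable, then $T_\varepsilon\le e^{C/\varepsilon}$. This applies to every Lipschitz solution of (2) along which the system is definite.*

*Now let the coefficients be smooth and the system be definite along $x^*$.*

*(b) If $x^*\in C^2$ and $\gamma(s)\in\operatorname{int}\Gamma(x^*(s))$ for all $s$, then $c/\varepsilon\le T_\varepsilon\le C/\varepsilon$.*

*(c) If $\gamma\equiv0$, then $e^{c/\varepsilon}\le T_\varepsilon\le e^{C/\varepsilon}$.*

*(d) If $x^{*\prime}(0)$ exists and $\gamma(0)\notin\Gamma(x^*(0))$, then $T_\varepsilon\ge e^{c/\varepsilon^2}$.*

*Consequently, $x^*$ solves (2) if and only if every tail of $x^*$ satisfies $T_\varepsilon\le\exp(o(\varepsilon^{-2}))$.*

Section 5 also shows that the exponent 2 in (d) is optimal, and finds the exact limit of $\varepsilon\log T_\varepsilon$ for the bead on a rotating bar considered in [1].

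### A larger inclusion

Let the coefficients be smooth and $A$ invertible. Every smooth vector field can be written uniquely as $X=\mathbf A\kappa+\mathbf Kw$. Define

$$R_X=Q(x;\kappa,w)-d\kappa(X),\qquad S(X)=\mathbf AR_X .$$

In the mechanical case, $S(X)=-\nabla_XX$ modulo $\mathcal H$.

A *closed cone* will mean a set of smooth vector fields that is stable under sums, multiplication by smooth nonnegative functions, and locally uniform limits that are smooth.

Let $\mathcal K$ be the smallest closed cone that contains the sections of $\mathcal H$ and contains $S(X)$ whenever it contains $\pm X$. This is the construction of [2]. Let $\mathcal T\supset\mathcal K$ be the smallest closed cone such that

1. $\pm X,\pm Y\in\mathcal T$ implies $[X,Y]\in\mathcal T$;
2. $X\in\mathcal K$ and $-X\in\mathcal T$ imply $S(X)\in\mathcal T$.

Rule 2 is the new mechanism. Write $\mathcal T(x)=\{X(x):X\in\mathcal T\}$. Since $S(\mathbf Kw)=\mathbf AD[w,w]$, inclusion (2) is the first step of this construction.

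**Theorem 4.** *(a) Let $x^*$ be absolutely continuous. Suppose that, for some $r>0$, $0\le k\in L^1$ and Osgood modulus $\omega$,*

$$\operatorname{dist}\big(x^{*\prime}(s),\mathcal T(x^*(s)+h)\big)\le k(s)\,\omega(|h|)\quad\text{for a.e. }s\text{ and all }|h|\le r.$$

*Then $x^*$ is trackable. If $\mathcal T(x)=\mathbb R^{n+m}$ for all $x$, every continuous curve is trackable.*

*(b) Suppose $\mathcal L=\operatorname{Lie}(\mathcal H)$ has constant rank, and that at each $x$ some covector annihilating $\mathcal L(x)$ is positive on $\mathbf AD[v,v]$ for all $v\neq0$. Then all tails of an absolutely continuous curve are trackable if and only if*

$$x'\in\mathcal L(x)+\big(\Gamma(x)\times\{0\}\big)\quad\text{a.e.}$$

For definite systems with $m=1$ or $K=0$ we have $\mathcal L=\mathcal H$, so (2) itself is the necessary and sufficient condition in (b).

**Example.** On $\mathbb R^4$ take

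$$G=e^{2q_2}(dq_1-u_1du_2)^2+dq_2^2+e^{2q_1}du_1^2+e^{-2q_2}du_2^2 .$$

Then $\dot p_1=e^{2q_1}v_1^2$ and $\dot p_2=e^{-2q_2}(p_1^2-v_2^2)$, so $\Gamma=\{\xi_1\ge0,\ \xi_2\le0\}$. Along solutions of (2), $q_2$ never increases. Since $\Gamma$ contains no line, $\mathcal K$ consists of the sections of $\mathcal H+(\Gamma\times\{0\})$. Hence the criteria of [2, 3] for tracking all curves do not apply.

Rule 1 gives $\pm\partial_{q_1}=\pm[\partial_{u_1},\partial_{u_2}+u_1\partial_{q_1}]\in\mathcal T$. Rule 2, applied to $X=e^{-2q_2}\partial_{q_1}\in\mathcal K$, gives $S(X)=e^{-2q_2}\partial_{q_2}\in\mathcal T$. Thus $\mathcal T(x)=\mathbb R^4$, and *every continuous curve is trackable*.

As in [1], our tracking is up to reparametrization, so it does not replace the prescribed-time results of [2, 3]. We do not claim that $\mathcal T$ is maximal outside the setting of Theorem 4(b).

## 3. Proof of Theorem 1

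As in [1], multiply the coefficients by a cutoff equal to 1 near the reference curves, decreasing $r$ if necessary. They become bounded and globally Lipschitz. The trajectories finally constructed stay where the cutoff equals 1.

The first lemma is the standard relaxation of (1); compare [4].

**Lemma 1.** *Let $a(t)\in\mathbb R^m$ and $W(t)\in\mathbb S_+$ be bounded and measurable. Every solution on $[0,T]$ of*

$$\dot x=\mathbf Ap+\mathbf Ka,\qquad \dot p=Q(x;p,a)+D(x)[W]\tag{3}$$

*is a uniform limit of trajectories of (1) with the same initial state.*

*For a compact family of such solutions, with $(a^z,W^z)$ uniformly bounded and $L^1$-continuous in $z$, the convergence is uniform in $z$ and the approximating controls are $L^2$-continuous in $z$.*

*Proof.* Let $\zeta(t)=\sqrt2(\cos t,\cos2t,\dots,\cos mt)$ and $v_\nu=a+W^{1/2}\zeta(\nu t)$. By the Riemann–Lebesgue lemma, $v_\nu\rightharpoonup a$ and $v_\nu v_\nu^T\rightharpoonup aa^T+W$ weak-star in $L^\infty$.

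Cut off the equations outside a neighbourhood of the given solution. The solutions with controls $v_\nu$ are then equi-Lipschitz. Since (1) is affine in $(v,vv^T)$, each uniform limit point solves (3). Uniqueness for (3) gives convergence.

In the parametric case, the same weak limits hold along any sequence $z_\nu\to z$. This gives uniformity. Continuity of $v^z_\nu$ in $z$ follows from its formula. ∎

The next lemma uses the exponential change of time of [1], but separates it from the averaging.

**Lemma 2.** *Let $y'=\mathbf K(y)a+\mathbf A(y)D(y)[W]$ on $[0,1]$, with $a(s)$ and $W(s)\in\mathbb S_+$ bounded and measurable. For large $\lambda$ there is a solution of (3), with suitable controls, that starts at $(y(0),0)$, has duration $T=(e^\lambda-1)/\lambda$, and satisfies*

$$|p|\le C,\qquad|x(t)-y(\psi(t))|\le C/\lambda .$$

*The map $\psi$ depends only on $\lambda$. The constants depend only on the coefficients and on the bounds for $a,W$.*

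*Proof.* Define $\psi$ by $\dot\psi=\eta:=e^{\lambda(\psi-1)}$ and $\psi(0)=0$. It reaches 1 at time $T$. In (3) use the controls $\eta\,a(\psi)$ and $\lambda\eta^2W(\psi)$. With $s=\psi(t)$ and $p=\eta P$, the equations become

$$x'=\mathbf AP+\mathbf Ka,\qquad P'=-\lambda\big(P-D(x)[W]\big)+Q(x;P,a).\tag{4}$$

Put $P_0=1+\sup|D[W]|$. Wherever $P_0\le|P|\le P_0+1$, we have $|P|'\le-\lambda+C<0$. Since $P(0)=0$, it follows that $|P|\le P_0$. Hence $|p|\le P_0$ and $|x'|\le C$.

The function $\xi=x+\lambda^{-1}\mathbf A(x)P$ is Lipschitz, and $\xi-x=O(1/\lambda)$. By (4),

$$\xi'=\mathbf K(x)a+\mathbf A(x)D(x)[W]+O(1/\lambda)\quad\text{a.e.}$$

Gronwall's inequality gives $\xi-y=O(1/\lambda)$. ∎

*Proof of Theorem 1.* We treat a family indexed by a compact set $Z$. This is a single point in (a) and a small closed ball in (b).

**Step 1: removing the closure in (2).** For $j\ge1$ define

$$d_j(x,\gamma)^2=\min_{W\in\mathbb S_+}\Big(|\gamma-A(x)D(x)[W]|^2+\tfrac1j|W|^2\Big),$$

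and let $W_j(x,\gamma)$ be the unique minimizer. Then $d_j\le|\gamma|$, $|W_j|\le\sqrt j\,|\gamma|$, and $d_j\downarrow\operatorname{dist}(\gamma,\Gamma(x))$.

Let $F,\tilde F$ be the functions minimized for the data $(x,\gamma)$ and $(\tilde x,\tilde\gamma)$, with minimizers $W,\tilde W$. Adding the two variational inequalities and using strong convexity gives $|W-\tilde W|\le\frac j2|\nabla F(W)-\nabla\tilde F(W)|$. Hence

$$|W_j(x,\gamma)-W_j(\tilde x,\tilde\gamma)|\le C_j\big(|\gamma-\tilde\gamma|+|\gamma||x-\tilde x|\big),\tag{5}$$

and $d_j$ satisfies a bound of the same form.

By (5) and Gronwall's inequality, the equation

$$y'=\mathbf K(y)\,u^{z\prime}+\mathbf A(y)D(y)[W_j(y,\gamma^z)],\qquad y(0)=x^*(0),$$

has a unique solution $y_j^z$, which depends continuously on $z$. Its $u$-component is $u^z$. The function $W_j(y^z_j,\gamma^z)$ is $L^1$-continuous in $z$.

Set

$$\delta_j(z)=\int_0^1\max_{|h|\le r}\Big(d_j\big(x^z(s)+(h,0),\gamma^z(s)\big)-k^z(s)\omega(|h|)\Big)_+ds .$$

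By (O) and Dini's theorem in $h$, the integrand decreases to 0 for a.e. $s$. It is dominated by $|\gamma^z|$, so $\delta_j(z)\downarrow0$. Each $\delta_j$ is continuous in $z$. By Dini's theorem again, $\bar\delta_j:=j^{-1}+\max_Z\delta_j$ tends to 0.

Let $\Delta=|y_j^z-x^z|$. Concavity gives $\rho\le C\omega(\rho)$ on $[0,r]$. As long as $\Delta\le r$, therefore,

$$\Delta(s)\le\bar\delta_j+\int_0^s\big(C|u^{z\prime}|+k^z\big)\,\omega(\Delta).$$

The Bihari–Osgood inequality yields

$$\int_{\bar\delta_j}^{\Delta(s)}\frac{d\rho}{\omega(\rho)}\le\max_Z\int_0^1\big(C|u^{z\prime}|+k^z\big)<\infty .$$

Since $\omega$ is Osgood, $\Delta$ never reaches $r$ for large $j$, and $y^z_j\to x^z$ uniformly in $(s,z)$.

**Step 2: tracking.** Fix $j$ large. Replace $u^{z\prime}$ and $W_j(y_j^z,\gamma^z)$ by their averages over the intervals of a fine partition. The averages converge in $L^1$ uniformly in $z$, because the families are compact in $L^1$. So the corresponding solutions converge uniformly to $y_j^z$.

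For a fixed partition, the averaged controls are uniformly bounded and continuous in $z$. Apply Lemma 2, then Lemma 1, and then slow down by (F2). For any $\varepsilon'>0$ this gives controls $v^z$ on a common interval $[0,T]$, continuous in $z$, whose trajectories $\varepsilon'$-track $x^z$. They can be mollified uniformly in $z$. This proves (a).

**Step 3: exact endpoint.** Choose the ball $Z$ so small that $|x^z-x^*|<\varepsilon/2$ on $Z$ and $x^z(1)\ne x^*(1)$ for $z\neq0$. Take $\varepsilon'$ smaller than both $\varepsilon/2$ and $\min_{\partial Z}|x^z(1)-x^*(1)|$. By linear homotopy, the endpoint map of the controls $v^z$ has the same nonzero degree at $x^*(1)$ as $z\mapsto x^z(1)$. So it takes the value $x^*(1)$. By (F1), the same holds for every sufficiently small initial momentum. ∎

## 4. Proof of Theorem 2

Write $f_-=\max(-f,0)$.

**Lemma 3.** *If $f\in W^{2,\infty}(0,T)$, $f(0)=\dot f(0)=0$ and $\ddot f\ge-M(f_-+|\dot f|)$, then $f\ge0$.*

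*Proof.* The function $g=f_-+(\dot f)_-$ satisfies $g(0)=0$ and $\dot g\le(M+1)g$ a.e. Hence $g\equiv0$. ∎

### Part (a)

On $(-1,1)^3\times\mathbb R^4$ take $G=e^{2q_3}(dq_1^2+dq_2^2)+dq_3^2+du^TE\,du$, where

$$v^TEv=5|v|^2+2\Big(2q_1v_1v_2+q_2(v_1^2+2v_3v_4)+q_3(v_2^2+v_4^2)+\tfrac13q_3^3v_3^2\Big).$$

The large bracket is at most $2|v|^2$ in absolute value, so $G$ is positive definite. The substitution $q_i=\tanh\tilde q_i$ turns the example into one on all of $\mathbb R^7$.

Here $K=0$ and $A=\operatorname{diag}(b,b,1)$ with $b=e^{-2q_3}$. Also

$$F:=D[v,v]=\big(2v_1v_2,\ \ v_1^2+2v_3v_4,\ \ v_2^2+v_4^2+q_3^2v_3^2\big).$$

**The cone is continuous.** We have $\ell\cdot F\ge0$ for all $v$ exactly when

$$\ell_2,\ell_3\ge0,\qquad\ell_1^2\le\ell_2\ell_3,\qquad\ell_2\le|q_3|\ell_3 .$$

If $\ell_3=0$, these force $\ell=0$. By duality,

$$\Gamma(x)=\Big\{\xi:\ \xi_3\ge e^{2q_3}\max_{\ell_1^2\le\ell_2\le|q_3|}(-\ell_1\xi_1-\ell_2\xi_2)\Big\}.$$

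The maximum is over the image of a fixed compact set under $\operatorname{diag}(|q_3|^{1/2},|q_3|)$. Hence $\Gamma$ is Hölder continuous with exponent $1/2$, and (H) holds.

On $\{q_3=0\}$ the cone is the half-space $\xi_3\ge0$. So $q^*(s)=(s/2,0,0)$, $u^*=0$ solves (2).

**A barrier.** We claim that every trajectory starting from rest at the origin satisfies

$$q_3\ge\phi(q_1,q_2):=\tfrac1{12}q_1^2e^{-q_2}.\tag{6}$$

With $\xi=(\dot q_1,\dot q_2)$, the equations of motion are

$$\ddot q_i=-2\dot q_3\dot q_i+bF_i\quad(i=1,2),\qquad \ddot q_3=e^{2q_3}|\xi|^2+F_3 .$$

Thus $q_3\ge0$ and $b\le1$. Write $\phi_i=\partial_i\phi$. On the cube,

$$\phi_2=-\phi,\qquad\phi_1^2=\tfrac13e^{-q_2}\phi\le\phi,\qquad\|\phi''\|\le e/3<1 .$$

For $f=q_3-\phi$ we compute

$$\ddot f=\big(e^{2q_3}|\xi|^2-\phi''[\xi,\xi]\big)+2\dot q_3\,\nabla\phi\cdot\xi+\big(F_3-b\phi_1F_1+b\phi F_2\big).$$

The first term is nonnegative. Since $\dot q_3=\dot f+\nabla\phi\cdot\xi$, the second is at least $2\dot f\,\nabla\phi\cdot\xi$. The third equals

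$$(v_2-b\phi_1v_1)^2+(v_4+b\phi v_3)^2+b(\phi-b\phi_1^2)v_1^2+(q_3^2-b^2\phi^2)v_3^2,$$

which is at least $(q_3+\phi)v_3^2f$. Lemma 3 now gives (6).

**Conclusion.** Since $\phi(1/2,0)=1/48$, the endpoint of $q^*$ lies outside the closed set (6). So this solution is not trackable.

The point $q=(1/2,0,1/100)$, $u=0$ also lies outside (6). Yet it is normally reachable for (2): move straight to $q=(1/2+z_1,z_2,0)$, $u=(z_4,\dots,z_7)$, and then raise $q_3$ to $1/100+z_3$. So Theorem 2 of [1] fails too. ∎

*Remark.* The gap in [1] is in Step 4 of the proof of Lemma 1. The formula for $\mathcal PQ^\lambda-Q^\lambda$ evaluates $A$ and $D$ at $q^\lambda$ instead of $Q^\lambda$. The omitted difference has a Lipschitz constant of order $\max_i|\mathbf w_i|^2$, which can blow up as the approximation of the cone is refined.

### Part (b)

Let $\sigma(\rho)=\min(\omega(|\rho|),|\rho|^{1/2})$. On $[0,\infty)$ this is a non-Osgood modulus. By concavity, $0\le\sigma\sigma'\le\sigma^2/\rho\le1$ for a.e. $\rho>0$. Thus $\sigma^2$ is 2-Lipschitz. For $n=m=2$ consider

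$$\dot q=p,\qquad\dot p_1=2v_1v_2,\qquad\dot p_2=p_1^2+v_1^2+\sigma(q_2)^2v_2^2 .$$

Its cone is $\Gamma=\{\xi_2\ge\sigma(q_2)|\xi_1|\}$, which has modulus $\omega$ by subadditivity of $\sigma$. The curve $q^*=(s,0)$, $u^*=0$ solves (2).

Define $\phi\ge0$ by $\int_0^{\phi(t)}d\rho/\sigma(\rho)=|t|$. Then $|\phi'|=\sigma(\phi)$, and $\phi'$ is 1-Lipschitz because $\phi''=(\sigma\sigma')(\phi)$ a.e. Along a trajectory from rest at the origin, $f=q_2-\phi(q_1)$ satisfies

$$\ddot f\ \ge\ v_1^2+\sigma(q_2)^2v_2^2-2\phi'v_1v_2\ \ge\ \big(\sigma(q_2)^2-\sigma(\phi)^2\big)v_2^2\ \ge\ -2v_2^2f_- .$$

By Lemma 3, $q_2\ge\phi(q_1)$. Since $\phi(1)>0$, the curve is not trackable. ∎

## 5. Proof of Theorem 3

### Upper bounds

For (a), apply Lemma 2 with $\lambda$ a large multiple of $1/\varepsilon$, then Lemma 1 and (F2). This gives $T_\varepsilon\le Ce^\lambda/\varepsilon$, as required.

Near a definite point, $\ell\cdot AD[W]\ge c|W|$ on $\mathbb S_+$. So $AD[\mathbb S_+]$ is closed, and every representation $\gamma=AD[W]$ satisfies $|W|\le C|\gamma|$. Filippov's selection lemma gives a measurable choice of $W$. This proves the rest of (a), and the upper bound in (c).

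For (b), put $a=u^{*\prime}$ and $P^*=A^{-1}\gamma\in C^1$. Locally in $s$, the vector $P^*(s)$ lies in the interior of a simplex with vertices $D(x^*(s))[W_i]$, for fixed $W_i\in\mathbb S_+$. By compactness, for one fixed large $\lambda$ there is a bounded measurable $W(s)\in\mathbb S_+$ with

$$D(x^*)[W]=P^*+\lambda^{-1}\big(P^{*\prime}-Q(x^*;P^*,a)\big).$$

Then $(x^*,P^*)$ solves (4) exactly. It gives a solution of (3) that follows $x^*$, with initial momentum $p_0=e^{-\lambda}P^*(0)$. We can write $p_0=D(x^*(0))[\bar W]$ with $\bar W\in\mathbb S_+$.

The control $(0,\bar W/h)$ in (3), applied for time $h$, takes $(x^*(0),0)$ to $(x^*(0),p_0)+O(h)$. Concatenate the two controls, let $h\to0$, and apply Lemma 1. We obtain arbitrarily accurate trajectories with $T\max|p|\le C$. By (F2), $T_\varepsilon\le C/\varepsilon$.

### A monotone quantity

**Lemma 4.** *Let the coefficients be smooth and $A(x_0)$ invertible. Let $\ell(x)\in\mathbb R^n$ be smooth, with $\ell\cdot AD[v,v]$ positive definite at $x_0$. Put $g(x)=\theta_{x_0}(x-x_0)$. Then there are $M>0$ and a closed ball $U$ centred at $x_0$ with the following property. Define*

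$$\alpha=(\ell+Mg)\cdot\theta,\qquad\Phi=\alpha(\dot x)=(\ell+Mg)\cdot Ap .$$

*Along every trajectory from $(x_0,0)$, as long as it stays in $U$,*

$$\dot\Phi\ge c|\dot x|^2,\qquad c|p|\le\Phi\le C|p| .\tag{7}$$

*Proof.* By (1), $\dot\Phi$ is a quadratic form in $(p,v)$ whose coefficients are continuous in $x$. At $x_0$ we have $g=0$ and $\dot g=Ap$. There the form equals

$$\ell\cdot AD[v,v]+M|Ap|^2+O(|p|^2+|p||v|),$$

and the last term does not depend on $M$. For large $M$ the form is positive definite at $x_0$, hence uniformly so on a ball $U$. On $U$ it dominates a multiple of both $|\dot x|^2$ and $|\dot p|$. Integration from $p(0)=0$ gives (7). ∎

### Lower bounds

Apply Lemma 4 at $x_0=x^*(0)$ with a constant $\ell$. In case (d), choose $\ell$ so that also $\ell\cdot\gamma(0)<0$. To do so, separate $\gamma(0)$ from $\Gamma(x_0)$ and add a small multiple of the vector given by definiteness.

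Fix $s_1>0$ with $x^*([0,s_1])\subset\operatorname{int}U$ and $x^*(s_1)\ne x_0$. Let $I$ be the integral of $\alpha$ along $x^*|_{[0,s_1]}$. In case (c), $I=0$. In case (d), $I=s_1\,\ell\cdot\gamma(0)+o(s_1)$, and we choose $s_1$ so that $I<0$.

Take any trajectory that ε-tracks $x^*$ in time $T$. Up to time $t_2=\psi^{-1}(s_1)$ it stays in $U$, and the length $L$ of $x|_{[0,t_2]}$ is at least $c$. Let $t_1$ divide this length in half. By (7) and the Cauchy–Schwarz inequality,

$$C\varepsilon\ \ge\ \Phi(t_2)\ \ge\ \Phi(t_1)\ \ge\ c\int_0^{t_1}|\dot x|^2dt\ \ge\ c/T.\tag{8}$$

This proves the lower bound in (b).

Put $y=x^*\circ\psi$, a continuous curve of bounded variation. In terms of Stieltjes integrals over $[0,t_2]$,

$$\int_0^{t_2}\Phi\,dt-I=\int\big(\alpha(x)-\alpha(y)\big)\,dy+\int\alpha(x)\,d(x-y).$$

Integrate the last term by parts and use $|x-y|<\varepsilon$. The right side is at most $C\varepsilon(1+L)$. Since $L\ge c$,

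$$0\le\int_0^{t_2}\Phi\,dt\le I+C\varepsilon L.\tag{9}$$

In cases (c) and (d) we have $I\le0$. So (7)–(9) give

$$\frac{L^2}4\le\int_{t_1}^{t_2}\Phi\,dt\int_{t_1}^{t_2}\frac{|\dot x|^2}{\Phi}\,dt\le C\varepsilon L\log\frac{\Phi(t_2)}{\Phi(t_1)}\le C\varepsilon L\log(C\varepsilon T).$$

Hence $T\ge e^{cL/\varepsilon}$ for small ε. This proves (c). In case (d), inequality (9) forces $L\ge c/\varepsilon$, so $T\ge e^{c/\varepsilon^2}$.

For the final assertion, apply (a) to the tails of a solution of (2). If $x^*$ is not a solution, apply (d) to a tail starting at a point of differentiability where (2) fails. ∎

### Two sharp examples

**The exponent in (d) is attained.** Consider the definite system $\dot q=p+u_1v_2$, $\dot p=|v|^2$, with $n=1$ and $m=2$. The curve $q^*=-s$, $u^*=0$ violates (2). In (4) take $W=0$, $\lambda=16/\delta^2$ and $a=u'$, where

$$u(s)=\delta(\cos\nu s-1,\,-\sin\nu s),\qquad\nu=4/\delta^2 .$$

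Then $|a|^2=\lambda$, so $P=1-e^{-\lambda s}$. Also $\int_0^su_1u_2'=-2s+O(\delta^2)$. Hence $q=-s+O(\delta^2)$ and $|u|\le2\delta$. Taking $\delta=\varepsilon/3$ gives $T_\varepsilon\le e^{C/\varepsilon^2}$.

**The bead on a rotating bar** [1, Example 2]. For unit mass the equation is $\ddot q=q\dot u^2$. For the arc $q^*=1$, $u^*=\Theta s$ with $\Theta>0$, we claim that

$$\lim_{\varepsilon\to0}\ \varepsilon\log T_\varepsilon=\Theta^2 .$$

For the upper bound, take $W=0$ and $a=\Theta$ in (4). Then $q'=P$ and $P'=-\lambda P+\Theta^2q$. Since $q$ increases, $0\le P<\Theta^2q/\lambda$. So $1\le q<1+\varepsilon$ when $\lambda=\Theta^2/\log(1+\varepsilon)$, and $T_\varepsilon\le Ce^\lambda/\varepsilon$.

For the lower bound, take an ε-tracking trajectory, and let $t_1$ be the first time at which $u=\varepsilon$. Since $q\ge1$, we have $\dot q(t_1)\ge\int_0^{t_1}\dot u^2\ge\varepsilon^2/T$. By the Cauchy–Schwarz inequality,

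$$(\Theta-2\varepsilon)^2\le\Big(\int_{t_1}^T|\dot u|\Big)^2\le\int_{t_1}^T\frac{\dot q}{q}\int_{t_1}^T\frac{\ddot q}{\dot q}\le\varepsilon\log\frac T\varepsilon .$$

## 6. Proof of Theorem 4

### Part (a)

**Step 1: concatenation.** A uniform limit of trackable curves with a common initial point is clearly trackable. The concatenation of two trackable curves $x_1^*,x_2^*$ is also trackable, although the system may be unable to brake.

To see this, fix a control that ε-tracks $x_2^*$. By (F1), there is $\delta\in(0,\varepsilon)$ such that this control still satisfies both tracking inequalities from every state within $2\delta$ of $(x_2^*(0),0)$. Precede it by a control that δ-tracks $x_1^*$.

**Step 2: good fields.** Call a smooth field $Y$ *good* if all compact forward arcs of its integral curves are trackable.

Suppose that from each $x$, for small $h>0$, there is a trackable curve of diameter $o(1)$ ending at $x+hY(x)+o(h)$, with errors locally uniform in $x$. Concatenations of these curves converge to the integral curves of $Y$, as in Euler's scheme. By Step 1, $Y$ is good.

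Apply this criterion to the usual compositions of flows, as in the saturation method of Jurdjevic and Kupka (see [8]). If $X,Y$ are good and $f\ge0$ is smooth, then $X+Y$ and $fX$ are good. If $\pm X,\pm Y$ are good, the commutator of their flows for time $\sqrt h$ shows that $[X,Y]$ is good. Smooth locally uniform limits of good fields are good, by Gronwall's inequality. So the good fields form a closed cone that obeys rule 1.

**Step 3: kicks.** This step is a version of the argument of [2]. Call $X=\mathbf A\kappa+\mathbf Kw$ a *kick* if the following holds for every state $(x,p)$ and every $\delta>0$: some trajectory from $(x,p)$ keeps its position within δ of $x$ and ends with momentum within δ of $p+\kappa(x)$.

Sections of $\mathcal H$ are kicks, since $\kappa=0$ for them. Kicks form a closed cone: use (F1) for sums and (F2) for multiples, while limits are immediate.

Suppose $\pm X$ are kicks. Starting from the state $(x,p+\kappa(x)/h)$, apply the feedback $v=w(y)/h$ for time $h^2$, where $y$ is the current position. Write the current momentum as $\kappa(y)/h+\varrho$, and put $\tau=t/h^2$. Then

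$$\frac{dy}{d\tau}=hX+h^2\mathbf A\varrho,\qquad\frac{d\varrho}{d\tau}=Q(y;\kappa+h\varrho,w)-d\kappa(X+h\mathbf A\varrho),\qquad \varrho(0)=p .$$

As $h\to0$, $y\to x$ uniformly and $\varrho(1)\to p+R_X(x)$.

Fix $h$ small. Follow this motion by an accurate kick $-X/h$, which removes the term $\kappa(y)/h$. Regard the controls chosen so far as fixed functions of time, and precede them by a sufficiently accurate kick $X/h$ from $(x,p)$. By (F1), this shows that $S(X)$ is a kick. Hence every field in $\mathcal K$ is a kick.

**Step 4: every field in $\mathcal T$ is good.** Let $X=\mathbf A\kappa+\mathbf Kw\in\mathcal K$. Let $y(t)$, $0\le t\le h$, be the motion from $(x,\kappa(x))$ under the feedback $v=w(y)$. This curve is trackable: kick from rest, apply the same control, and slow down by (F2).

With $\varrho=p-\kappa(y)$, we have $\dot y=X(y)+\mathbf A\varrho$ and $\varrho(t)=tR_X(x)+O(t^2)$. Therefore

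$$y(h)=e^{hX}x+\tfrac12h^2S(X)(x)+O(h^3),$$

locally uniformly in $x$. By Step 2, $X$ is good.

If $-X$ is also good, continue along its flow for time $h$. By Step 1, we obtain a trackable curve of diameter $O(h)$ that ends at $x+\frac12h^2S(X)(x)+O(h^3)$. So $S(X)$ is good.

Thus the good fields form a closed cone that contains $\mathcal K$ and obeys rules 1 and 2. It therefore contains $\mathcal T$.

**Step 5: solutions of the inclusion.** Let $X_1,\dots,X_j\in\mathcal T$. By Steps 1 and 4, solutions of $y'=\sum_{i\le j}c_i(s)X_i(y)$ are trackable when the $c_i\ge0$ are step functions. By Gronwall's inequality and Step 1, the same holds for all $0\le c_i\in L^1$.

Choose a sequence $(X_i)$ that is dense in $\mathcal T$ for locally uniform convergence. Define

$$d_j(x,\xi)^2=\min_{c\in\mathbb R_+^j}\Big(\Big|\xi-\sum_{i\le j}c_iX_i(x)\Big|^2+\tfrac1j|c|^2\Big),$$

with minimizer $c^j(x,\xi)$. Then $d_j\le|\xi|$ and $d_j\downarrow\operatorname{dist}(\xi,\mathcal T(x))$. The bound (5) holds for $c^j$ and $d_j$ near the curve.

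Step 1 of Section 3 now applies with $x^{*\prime}$ in place of $\gamma$, with $h\in\mathbb R^{n+m}$, and without the $K$-term. It shows that the solutions of $y'=\sum_i c^j_i(y,x^{*\prime})X_i(y)$, $y(0)=x^*(0)$, converge uniformly to $x^*$. Each of them is trackable, so $x^*$ is trackable.

If $\mathcal T(x)=\mathbb R^{n+m}$ everywhere, all absolutely continuous curves satisfy the hypothesis. Continuous curves are uniform limits of these. ∎

### Part (b)

Fix $x_0$ and a covector $\beta$ that annihilates $\mathcal L(x_0)$, with $\beta(\mathbf AD[v,v])$ positive definite. By Frobenius' theorem there is a smooth function $f$ near $x_0$ with $df(\mathcal L)=0$ and $df(x_0)=\beta$.

**Sufficiency.** Near $x_0$, the distribution $\mathcal L$ has a basis $Y_i$ consisting of the fields $\mathbf Ke_j$ and some of their iterated brackets. By rule 1, $\pm Y_i\in\mathcal T$. Also $\mathbf AD[W]\in\mathcal K$ for every constant $W\in\mathbb S_+$.

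Suppose $\xi=\sum c_iY_i+\mathbf AD[W]$ at a point near $x_0$. Applying $df$ gives $|W|\le C|\xi|$, and then $|c|\le C|\xi|$. It follows that the cone $\mathcal L+(\Gamma\times\{0\})$ is closed. Freezing $c$ and $W$ and moving the base point shows that every solution of the inclusion satisfies the hypothesis of (a), with $k=C|x'|$ and $\omega(\rho)=\rho$. So all its tails are trackable.

**Necessity.** Suppose that $x'(s_0)$ exists for some $s_0<1$ and lies outside this cone. Put $x_0=x(s_0)$. By separation and a small perturbation, we can choose $\beta$ as above with $\beta(x'(s_0))<0$.

Since $df$ annihilates $\mathcal H$, we have $df=\ell(x)\cdot\theta$ for a smooth $\ell$. Apply Lemma 4 with this $\ell$. Along any trajectory from $(x_0,0)$,

$$\dot f=\Phi-Mg\cdot Ap\ \ge\ (1-C|g|)\,\Phi\ \ge\ 0$$

as long as the trajectory stays in a fixed small ball around $x_0$. If the tail from $s_0$ were trackable, it would follow that $f(x(s))\ge f(x_0)$ for $s$ slightly larger than $s_0$. This contradicts $\beta(x'(s_0))<0$. ∎
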